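\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRnm}{\mathbb{R}^{n\times m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ga}{\nabla_{\mathbf{a}}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}^{\mathbf{a},p}}
\newcommand{\Wq}{\mathrm{W}^{\mathbf{a},q}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A direct proof of lower semicontinuity and relaxation in spaces of mixed smoothness}
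\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ba\in\mathbb{N}^N$, and let $\ga u$ collect the derivatives $\partial^\alpha u$ with $\sum_i\alpha_i/a_i=1$. Prosinski showed that, for continuous non-negative $F$ of $p$-growth, the functional $u\mapsto\int_\Omega F(\ga u)\dd x$ is sequentially weakly lower semicontinuous exactly when $F$ is $\ba$-quasiconvex, and he computed its relaxation under further hypotheses on $F$. We give a short proof that uses neither Young measures nor singular integrals. It rests on the observation that $\ba$-quasiconvex functions of $p$-growth are locally H\"older continuous, which is seen by testing with one cut-off polynomial. The further hypotheses on $F$, all regularity of the domain, and the restriction $p>1$ turn out to be unnecessary. We also give short proofs of the companion theorems on extended real-valued integrands and on coercivity.
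\end{abstract}

\section{Introduction}
Since Morrey's paper \cite{Morrey}, weak lower semicontinuity of $\int_\Omega F(\nabla u)\dd x$ has been understood through quasiconvexity of $F$ (see \cite{AF}, \cite{Marcellini}, and the book \cite{DacBook}), and its relaxation through the quasiconvex envelope (see \cite{Dac82}). There are corresponding results for higher gradients (\cite{Meyers}, \cite{GP}) and for fields subject to differential constraints (\cite{FM}, \cite{HNR}, \cite{SX}). In \cite{P} Prosinski built such a theory for energies whose order depends on the direction, such as $\int|\partial_xu|^2+|\partial_y^2u|^2$. Given $\ba=(a_1,\dots,a_N)\in\mathbb{N}^N$, these have the form
\[
\II_F(u):=\int_\Omega F(\ga u)\dd x,\qquad \ga u:=(\partial^\alpha u)_{\alpha_1/a_1+\dots+\alpha_N/a_N=1},
\]
with $u$ in the Sobolev space of mixed smoothness $\W(\Omega;\RR^n)$. With $Q:=(-1,1)^N$, put
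\begin{equation}\label{eqEnvelope}
\QQ F(X):=\inf_{\phi\in\Cc(Q;\RR^n)}\fint_QF(X+\ga\phi)\dd x .
\end{equation}
The integrand is called $\ba$-quasiconvex if $\QQ F=F$.

The main result of \cite{P} concerns continuous $F$ with $0\leq F(X)\leq C(1+|X|^p)$, and has two parts. First, $\II_F$ is sequentially weakly lower semicontinuous if and only if $F$ is $\ba$-quasiconvex \cite[Theorem 5.9]{P}. Second \cite[Theorem 6.2]{P},
\begin{equation}\label{eqRelax}
\inf_{u_j\wto u}\Big\{\liminf_{j\to\infty}\II_F(u_j)\Big\}=\int_\Omega\QQ F(\ga u)\dd x .
\end{equation}
Both parts are stated there for $p>1$ and for Lipschitz domains satisfying a horn condition. For \eqref{eqRelax} the integrand must also be coercive, and obey either a pointwise lower bound of order $p$ or a quantitative local Lipschitz bound. In Theorems \ref{thmLSC} and \ref{thmRelax} we prove both parts for all $p\in[1,\infty)$ and all bounded open sets, without these further conditions on $F$.

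The proof in \cite{P}, which is the only one known to us, passes through a theory of $\ba$-gradient Young measures. This involves Pe\l czy\'nski's projection theorem, a decomposition lemma, polynomial approximation, anisotropic Lebesgue differentiation and localisation. For one case of \eqref{eqRelax} it also involves a duality theorem and measurable selection. For ordinary gradients there is a much shorter route, due to Marcellini \cite{Marcellini}: replace the gradient of the limit by a step function and adjust boundary values by De Giorgi's slicing \cite{DG}. The error in the first step is controlled by a local Lipschitz bound, which comes from rank-one convexity. This is the obstacle in mixed smoothness. Kazaniecki, Stolyarov and Wojciechowski \cite{KSW} found a spanning set of directions of convexity when all derivatives in $\ga$ have orders of equal parity, but their argument does not give one in general (see the discussion in \cite[Section 6.1]{P}).

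Our point is that no directional convexity is needed. Testing the quasiconvexity inequality with a polynomial, cut off in a layer of well-chosen width, yields
\[
|F(X)-F(Y)|\leq C(1+|X|+|Y|)^{p-\gamma}|X-Y|^\gamma,\qquad \gamma=1/\max_ia_i
\]
(Lemma \ref{lemHolder}), and this is enough for Marcellini's scheme. A condition of this shape appears as a hypothesis in Meyers' paper \cite{Meyers}. A polynomial with a fixed cut-off is used in \cite[Lemma 4.8]{P} to bound the growth of $\QQ F$; our addition is to let the width depend on $|X-Y|$. The upper bound in \eqref{eqRelax} comes from the usual grid construction (\cite{Dac82}, and \cite{KSW} for anisotropic grids). As in \cite{FM}, we carry it out with uniformly bounded test functions.

The proof of the main result is complete at the end of Section \ref{secGrowth}. Beyond basic real analysis it quotes only Rellich's theorem. The remaining pages are not needed for it. There we apply the same lemmas to the other two results announced in the introduction of \cite{P}: relaxation for integrands taking the value $+\infty$ (Theorem \ref{thmExtended}) and the characterisation of coercivity (Theorem \ref{thmCoercive}). Young measures enter only in the first of these, whose statement involves them. We do not discuss regularity of minimisers, and we have not seen the work on that subject announced in \cite{P}.

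\section{Spaces of mixed smoothness}
\subsection{Preliminaries}
Throughout, $\Omega\subset\RR^N$ is non-empty, bounded and open, and $1\leq p<\infty$. We write
\[
[\beta]:=\sum_i\beta_i/a_i,\qquad\kappa:=\max_ia_i,\qquad\gamma:=1/\kappa,
\]
so that $|\beta|\leq\kappa[\beta]$ for every multi-index $\beta$. The space $\W(\Omega)$ consists of the maps $u\colon\Omega\to\RR^n$ with $\partial^\beta u\in\LL^p$ for all $[\beta]\leq1$, with the natural norm. The closure of $\Cc(\Omega)$ in it is $\W_0(\Omega)$. The $\ba$-gradient takes values in $\RRnm$, where $m$ is the number of $\alpha$ with $[\alpha]=1$. No two such multi-indices are comparable, so the polynomial $P_X(x):=\sum_{[\alpha]=1}X_\alpha x^\alpha/\alpha!$ satisfies $\ga P_X\equiv X$.

A function $F\colon\RRnm\to\RR$ has \emph{$p$-growth} if $|F(X)|\leq C(1+|X|^p)$. Suppose that such an $F$ is continuous, that $V_j\to V$ in $\LL^p(\Omega)$, and that $Z_j$ is bounded in $\LL^\infty(\Omega)$. Then
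\begin{equation}\label{eqVitali}
F(V_j+Z_j)-F(V+Z_j)\to0\quad\text{in }\LL^1(\Omega),
\end{equation}
because the difference is equiintegrable and tends to zero in measure. In particular $\II_F$ is norm continuous on $\W(\Omega)$.

\subsection{Anisotropic scaling}
Let $r\odot x:=(r^{1/a_1}x_1,\dots,r^{1/a_N}x_N)$. A \emph{box} of radius $r$ is a set $B=Q_r(x_0):=x_0+r\odot Q$. The formula $\phi_B(x):=r\phi(r^{-1}\odot(x-x_0))$ defines a bijection $\phi\mapsto\phi_B$ from $\Cc(Q)$ to $\Cc(B)$, and
\begin{equation}\label{eqScaling}
\partial^\beta\phi_B(x)=r^{1-[\beta]}(\partial^\beta\phi)(r^{-1}\odot(x-x_0)).
\end{equation}
Thus $\ga\phi_B$ on $B$ and $\ga\phi$ on $Q$ have the same distribution with respect to normalised Lebesgue measure.

Tile $\RR^N$, up to a null set, by a regular grid of boxes of radius $1/j$. Let $\BB_j$ be the finite family of those contained in $\Omega$, and let $\Omega_j$ be their union. The diameters tend to zero, so $|\Omega\setminus\Omega_j|\to0$. For $V\in\LL^p(\Omega)$ let $A_jV$ equal the mean of $V$ on each $B\in\BB_j$, and zero off $\Omega_j$. Then
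\begin{equation}\label{eqStep}
A_jV\to V\quad\text{in }\LL^p(\Omega),
\end{equation}
since this holds for $V\in C_c(\Omega)$ and each $A_j$ is a linear contraction.

\subsection{Lower order derivatives}
The following inequality is classical (see \cite{BIN}). We need it only for compactly supported functions, where the proof is brief.

\begin{lemma}\label{lemInterp}
Let $1\leq q<\infty$ and $s:=[\beta]<1$. For all compactly supported $w\in\Wq(\RR^N)$ and all $h>0$,
\[
\|\partial^\beta w\|_q\leq C\big(h^{-s}\|w\|_q+h^{1-s}\|\ga w\|_q\big).
\]
\end{lemma}
\begin{proof}
By mollification we may take $w\in\Cc$. Let $K_t$ be the Schwartz function with Fourier transform $\exp(-t\sum_i\xi_i^{2a_i})$. By scaling, $\|\partial^\mu K_t\|_1=C_\mu t^{-[\mu]/2}$ for every $\mu$. Integrating $\partial_tK_t=-\sum_i(-1)^{a_i}\partial_i^{2a_i}K_t$ in $t$, after convolution with $\partial^\beta w$, gives
\[
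\partial^\beta w=\partial^\beta K_{h^2}*w+\sum_i(-1)^{a_i}\int_0^{h^2}(\partial^\beta\partial_i^{a_i}K_t)*\partial_i^{a_i}w\dd t .
\]
Now use Young's inequality and $\int_0^{h^2}t^{-(1+s)/2}\dd t=2h^{1-s}/(1-s)$.
\end{proof}

\begin{corollary}\label{corCutoff}
If $w_j\wto0$ in $\W(\Omega)$ and $\eta\in\Cc(\Omega;\RR)$, then $\ga(\eta w_j)-\eta\ga w_j\to0$ in $\LL^p(\Omega)$.
\end{corollary}
\begin{proof}
Take $\zeta\in\Cc(\Omega;\RR)$ equal to $1$ near the support of $\eta$. The functions $\zeta w_j$ have a common compact support and tend weakly to zero in $\W(\RR^N)\subset\mathrm{W}^{1,p}(\RR^N)$. By Rellich's theorem they tend to zero in $\LL^p$. Letting $j\to\infty$ and then $h\to0$ in Lemma \ref{lemInterp}, we get $\partial^\beta(\zeta w_j)\to0$ in $\LL^p$ whenever $[\beta]<1$. The Leibniz rule gives the claim.
\end{proof}

\section{$\ba$-quasiconvexity}
This section contains the two constructions of test functions from which everything else follows.

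\begin{defi}
A Borel function $G\colon\RRnm\to[-\infty,\infty)$, locally bounded above, is $\ba$-quasiconvex at $X$ if
\begin{equation}\label{eqQC}
G(X)\leq\fint_QG(X+\ga\phi)\dd x\quad\text{for all }\phi\in\Cc(Q).
\end{equation}
It is $\ba$-quasiconvex if this holds at every $X$, and $\W$-quasiconvex if all $\phi\in\W_0(Q)$ are allowed as well.
\end{defi}

By \eqref{eqScaling}, any box $B$ may replace $Q$ in \eqref{eqQC}. If $G$ is continuous with $p$-growth, then \eqref{eqQC} extends by density to $\phi\in\W_0(B)$. For such $G$ the two notions therefore agree.

\subsection{H\"older continuity}
\begin{lemma}\label{lemHolder}
If $G$ is $\ba$-quasiconvex with $p$-growth, then for all $X,Y\in\RRnm$
\[
|G(X)-G(Y)|\leq C(1+|X|+|Y|)^{p-\gamma}|X-Y|^\gamma .
\]
\end{lemma}
\begin{proof}
Let $X\neq Y$, and put $R:=1+|X|+|Y|$ and $\sigma:=(|X-Y|/R)^\gamma\in(0,1)$. Choose $\eta\in\Cc(Q;[0,1])$ equal to $1$ on $Q':=(-1+\sigma,1-\sigma)^N$, with $|\partial^\beta\eta|\leq C\sigma^{-|\beta|}$ for $|\beta|\leq\kappa$. Set $\phi:=\eta P_{Y-X}$. Then $X+\ga\phi=Y$ on $Q'$, and on all of $Q$
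\[
|\ga\phi|\leq C\sigma^{-\kappa}|X-Y|=CR .
\]
Since $|Q\setminus Q'|\leq N\sigma|Q|$, inequality \eqref{eqQC} and the growth bound give
\[
G(X)-G(Y)\leq\frac1{|Q|}\int_{Q\setminus Q'}\big(G(X+\ga\phi)-G(Y)\big)\dd x\leq C\sigma R^p=CR^{p-\gamma}|X-Y|^\gamma .
\]
Now exchange $X$ and $Y$.
\end{proof}

By H\"older's inequality, such a $G$ satisfies, for all $U,V\in\LL^p(\Omega;\RRnm)$,
\begin{equation}\label{eqHolder}
\int_\Omega|G(U)-G(V)|\dd x\leq C(1+\|U\|_p+\|V\|_p)^{p-\gamma}\|U-V\|_p^\gamma .
\end{equation}
No equiintegrability is required here. This is why we can do without a decomposition lemma.

\subsection{The envelope}
Let $F$ be continuous with $p$-growth, of either sign. As an infimum of continuous functions, $\QQ F$ is upper semicontinuous, and $\QQ F\leq F$. Hence $\int_\Omega\QQ F(V)\dd x$ is defined in $[-\infty,\infty)$ for every $V\in\LL^p(\Omega;\RRnm)$.

\begin{lemma}\label{lemRecovery}
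Let $F$ and $V$ be as above, and let $\lambda>\int_\Omega\QQ F(V)\dd x$. There are $\psi_j\in\Cc(\Omega)$, tending to zero uniformly and weakly in $\W(\Omega)$, such that
\[
\lim_{j\to\infty}\int_\Omega F(V+\ga\psi_j)\dd x<\lambda .
\]
\end{lemma}
\begin{proof}
Define $\QQ_MF$ as in \eqref{eqEnvelope}, admitting only those $\phi$ with $|\partial^\beta\phi|\leq M$ for all $[\beta]\leq1$. This function has $p$-growth. It is continuous because $F$ is uniformly continuous on bounded sets. As $M\to\infty$ it decreases to $\QQ F$, so by monotone convergence we may fix $M$ with $\int_\Omega\QQ_MF(V)\dd x<\lambda$.

For each $B\in\BB_j$ choose an admissible $\phi$ that attains $\QQ_MF(\fint_BV)$ to within $1/j$, and let $\psi_j:=\phi_B$ on $B$. Off $\Omega_j$ let $\psi_j:=0$. By \eqref{eqScaling}, $|\psi_j|\leq M/j$ and $|\partial^\beta\psi_j|\leq M$ for $[\beta]\leq1$, which gives the stated convergence. Moreover,
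\begin{align*}
\int_\Omega F(V+\ga\psi_j)\dd x&=\int_\Omega F(A_jV+\ga\psi_j)\dd x+o(1)\\
&=\int_\Omega\QQ_MF(A_jV)\dd x+o(1)=\int_\Omega\QQ_MF(V)\dd x+o(1).
\end{align*}
The first and last steps use \eqref{eqVitali} and \eqref{eqStep}. The middle one uses the choice of $\psi_j$ and $|\Omega\setminus\Omega_j|\to0$.
\end{proof}

\begin{corollary}\label{corEnvelope}
If $F$ is continuous with $p$-growth, then $\QQ F$ is $\ba$-quasiconvex.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lemRecovery} on $Q$ to $V=X+\ga\phi$, where $\phi\in\Cc(Q)$. Each $\phi+\psi_j$ competes in \eqref{eqEnvelope}. Hence $|Q|\,\QQ F(X)<\lambda$ for every $\lambda>\int_Q\QQ F(X+\ga\phi)\dd x$.
\end{proof}

\section{Lower semicontinuity}
We now run Marcellini's argument with \eqref{eqHolder} in place of a Lipschitz bound, starting from constant limits.

\begin{lemma}\label{lemConstant}
Let $G\geq0$ be $\ba$-quasiconvex with $p$-growth, let $B$ be a box, and let $w_j\wto0$ in $\W(B)$. Then for every $X\in\RRnm$
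\[
\liminf_{j\to\infty}\int_BG(X+\ga w_j)\dd x\geq|B|\,G(X).
\]
\end{lemma}
\begin{proof}
Fix $k\in\mathbb{N}$ and open sets $U_0\Subset U_1\Subset\dots\Subset U_k\Subset B$ with $|B\setminus U_0|\leq1/k$. For $1\leq i\leq k$ take $\eta_i\in\Cc(U_i;[0,1])$ equal to $1$ on $U_{i-1}$. Since $G$ is continuous by Lemma \ref{lemHolder}, we may test \eqref{eqQC} with $\eta_iw_j\in\W_0(B)$. By Corollary \ref{corCutoff} and \eqref{eqHolder}, and then by $0\leq G\leq C(1+|\cdot|^p)$, we have as $j\to\infty$
\begin{align*}
|B|\,G(X)&\leq\int_BG(X+\eta_i\ga w_j)\dd x+o(1)\\
&\leq\int_BG(X+\ga w_j)\dd x+C|B\setminus U_0|+C\int_{U_i\setminus U_{i-1}}|\ga w_j|^p\dd x+o(1),
\end{align*}
with $C$ independent of $i,j,k$. The layers $U_i\setminus U_{i-1}$ are disjoint, so averaging over $i$ gives
\[
|B|\,G(X)\leq\liminf_{j\to\infty}\int_BG(X+\ga w_j)\dd x+\frac Ck\Big(1+\sup_j\|\ga w_j\|_p^p\Big).
\]
Let $k\to\infty$.
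\end{proof}

\begin{proposition}\label{propLSC}
Let $G\geq0$ be $\ba$-quasiconvex with $p$-growth, let $V\in\LL^p(\Omega;\RRnm)$, and let $w_j\wto0$ in $\W(\Omega)$. Then
\[
\liminf_{j\to\infty}\int_\Omega G(V+\ga w_j)\dd x\geq\int_\Omega G(V)\dd x .
\]
\end{proposition}
\begin{proof}
By \eqref{eqHolder} and $G\geq0$ there is a constant $C$, independent of $j$ and $l$, such that
\[
\int_\Omega G(V+\ga w_j)\dd x\geq\sum_{B\in\BB_l}\int_BG(A_lV+\ga w_j)\dd x-C\|V-A_lV\|_p^\gamma .
\]
By Lemma \ref{lemConstant}, the lower limit in $j$ of the right-hand side is at least
\[
\int_{\Omega_l}G(A_lV)\dd x-C\|V-A_lV\|_p^\gamma .
\]
As $l\to\infty$ this tends to $\int_\Omega G(V)\dd x$, by \eqref{eqStep} and \eqref{eqHolder}.
\end{proof}

The first part of the main result follows.

\begin{theorem}\label{thmLSC}
Let $\Omega$ be non-empty, bounded and open, let $1\leq p<\infty$, and let $F\colon\RRnm\to[0,\infty)$ be continuous with $p$-growth. Then $\II_F$ is sequentially weakly lower semicontinuous on $\W(\Omega)$ if and only if $F$ is $\ba$-quasiconvex or, equivalently, $\W$-quasiconvex.
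\end{theorem}
\begin{proof}
If $F$ is $\ba$-quasiconvex and $u_j\wto u$, apply Proposition \ref{propLSC} with $V=\ga u$ and $w_j=u_j-u$. Otherwise $\QQ F(X)<F(X)$ for some $X$. Lemma \ref{lemRecovery} with $V\equiv X$ and $\lambda=|\Omega|F(X)$ then gives $P_X+\psi_j\wto P_X$ with $\lim_j\II_F(P_X+\psi_j)<\II_F(P_X)$.
\end{proof}

\section{Relaxation}
\subsection{The $p$-growth case}\label{secGrowth}
The second part of the main result needs no further preparation.

\begin{theorem}\label{thmRelax}
Let $\Omega$, $p$ and $F$ be as in Theorem \ref{thmLSC}. Then for every $u\in\W(\Omega)$
\[
\inf\Big\{\liminf_{j\to\infty}\II_F(u_j)\colon u_j\wto u\text{ in }\W(\Omega)\Big\}=\int_\Omega\QQ F(\ga u)\dd x,
\]
and $\II_{\QQ F}$ is the largest sequentially weakly lower semicontinuous functional below $\II_F$.
\end{theorem}
\begin{proof}
We have $0\leq\QQ F\leq F$, and $\QQ F$ is $\ba$-quasiconvex by Corollary \ref{corEnvelope}. By Proposition \ref{propLSC}, $\II_{\QQ F}$ is a sequentially weakly lower semicontinuous minorant of $\II_F$. Every such minorant is at most the infimum on the left. In turn, this infimum is at most $\II_{\QQ F}(u)$, by Lemma \ref{lemRecovery} with $V=\ga u$ and $u_j=u+\psi_j$.
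\end{proof}

Each $\lambda>\II_{\QQ F}(u)$ has its own sequence, and we never extract a diagonal one. For this reason coercivity plays no role.

\subsection{The closed envelope}
For the rest of this section $p>1$. We recall from \cite{P} the notions needed to treat integrands that may be infinite.

\begin{defi}
A probability measure $\nu$ on $\RRnm$ belongs to $\mathbb{H}^p_0$, the class of homogeneous $\W$-gradient Young measures with mean zero, if there are $w_j\wto0$ in $\W(Q)$ such that $f(\ga w_j)$ tends weakly* in $\LL^\infty(Q)$ to $\int f\dd\nu$ for every bounded continuous $f$. A lower semicontinuous $H\colon\RRnm\to(-\infty,\infty]$ is closed $\W$-quasiconvex if
\[
H(X)\leq\int H(X+Y)\dd\nu(Y)\quad\text{for all }X\in\RRnm,\ \nu\in\mathbb{H}^p_0 .
\]
The supremum of all such $H\leq F$ is denoted by $\overline F$.
\end{defi}

We shall quote two standard results.
\begin{itemize}
\item[(M)] \emph{The Marcinkiewicz multiplier theorem} (see \cite[Sections 4.3 and 6.2]{Grafakos}). Suppose that $M$ is smooth on $\RR^N\setminus\{0\}$ and that $\xi^\beta\partial^\beta M(\xi)$ is bounded for each $\beta$. Then $M$, with $M(0):=0$, is a bounded Fourier multiplier on $\LL^s(\RR^N/2\mathbb{Z}^N)$ for $1<s<\infty$.
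\item[(P)] \emph{The Poincar\'e inequality on a box $B$} (see \cite[Theorem 4.2]{DS} and \cite[Theorem 9.5]{BIN}). For each $u\in\W(B)$ there is $w\in\W(B)$ with $\ga w=\ga u$ and $\|w\|_{\W(B)}\leq C_B\|\ga u\|_{\LL^p(B)}$.
\end{itemize}
The next proof truncates and projects, as is done in \cite{K99}, \cite{FM} and \cite{P}.

\begin{lemma}\label{lemJensen}
If $G\geq0$ is $\ba$-quasiconvex with $p$-growth, then it is closed $\W$-quasiconvex.
\end{lemma}
\begin{proof}
Let $S(\xi):=((\mathrm{i}\xi)^\alpha)_{[\alpha]=1}\in\mathbb{C}^m$. The matrix $SS^*/|S|^2$ is smooth away from $0$ and invariant under $\xi\mapsto r\odot\xi$, so (M) applies to it. Let $\Pi$ be the resulting operator, acting row by row on periodic fields $Q\to\RRnm$. It fixes $\ga\phi$ for every $\phi\in\Cc(Q)$. If $Z$ is a trigonometric polynomial, then $\Pi Z=\ga v$ for a trigonometric polynomial $v$. Lemma \ref{lemConstant}, applied to $r_j^{-1}v(r_j\odot x)$ with $r_j=j^{a_1\cdots a_N}$, gives
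\begin{equation}\label{eqPeriodic}
G(X)\leq\fint_QG(X+\Pi Z)\dd x .
\end{equation}
By density this holds for all $Z\in\LL^p(Q)$.

Let $\nu\in\mathbb{H}^p_0$ be generated by $\ga w_j$. Its $p$-th moment is finite, since $\ga w_j$ is bounded in $\LL^p$. Multiply $w_j$ by cut-offs that exhaust $Q$ sufficiently slowly, and mollify. By Corollary \ref{corCutoff} this produces $\phi_j\in\Cc(Q)$ such that $Z_j:=\ga\phi_j$ is bounded in $\LL^p$ and $Z_j-\ga w_j\to0$ in measure. In particular the distributions of $Z_j$ converge weakly to $\nu$. Put $\tau_kY:=Y\min(1,k/|Y|)$ and
\[
E_{jk}:=(\mathrm{Id}-\Pi)\tau_kZ_j=(\mathrm{Id}-\Pi)(\tau_kZ_j-Z_j).
\]
Fix $0<\delta<p-1$. We use the Cauchy--Schwarz inequality, and then (M) on each of the two expressions for $E_{jk}$:
\[
\|E_{jk}\|_p^{2p}\leq\int_Q|E_{jk}|^{p+\delta}\int_Q|E_{jk}|^{p-\delta}\leq Ck^\delta\int_Q|Z_j|^p\int_Q|Z_j-\tau_kZ_j|^{p-\delta}.
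\]
The last integrand is equiintegrable in $j$. Therefore
\[
\limsup_{j\to\infty}\|E_{jk}\|_p^{2p}\leq Ck^\delta\int|Y-\tau_kY|^{p-\delta}\dd\nu\leq C\int_{|Y|>k}|Y|^p\dd\nu,
\]
which tends to zero as $k\to\infty$. By \eqref{eqPeriodic} with $Z=\tau_kZ_j$, and by \eqref{eqHolder},
\[
G(X)\leq\fint_QG(X+\tau_kZ_j)\dd x+C\|E_{jk}\|_p^\gamma
\]
with $C$ independent of $j,k$. Let $j\to\infty$ and then $k\to\infty$. By dominated convergence the right-hand side tends to $\int G(X+Y)\dd\nu$.
\end{proof}

\begin{proposition}\label{propClosed}
Let $F\colon\RRnm\to[0,\infty]$ be continuous, with $F\geq c|\cdot|^p$ for some $c\in(0,1]$. Put $F_k:=\min\{F,k(1+|\cdot|^p)\}$ for $k\geq1$. Then $\overline F=\sup_k\QQ F_k$.
\end{proposition}
\begin{proof}
Let $G:=\sup_k\QQ F_k$. By Corollary \ref{corEnvelope} and Lemma \ref{lemJensen}, each $\QQ F_k$ is a closed $\W$-quasiconvex minorant of $F$. Hence $G\leq\overline F$.

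Conversely, let $G(X)<\infty$, and choose $\phi_k\in\Cc(Q)$ with $\fint_QF_k(X+\ga\phi_k)\dd x\leq G(X)+1/k$. Since $F_k\geq c|\cdot|^p$, the distributions $\nu_k$ of $\ga\phi_k$ have bounded $p$-th moments. Along a subsequence they converge weakly to a probability measure $\nu$.

Place a copy $(\phi_k)_B$ in each box $B\subset Q$ of a grid of radius at most $1/k$. Take the grid so fine that the resulting map $w_k$ has $|\partial^\beta w_k|\leq1/k$ for $[\beta]<1$. As $\ga w_k$ is bounded in $\LL^p$, we have $w_k\wto0$ in $\W(Q)$. For bounded continuous $f$, the function $f(\ga w_k)$ has mean $\int f\dd\nu_k$ on every one of these boxes. It follows that $\nu\in\mathbb{H}^p_0$. For each $l$,
\[
\int F_l(X+Y)\dd\nu\leq\liminf_{k\to\infty}\int F_k(X+Y)\dd\nu_k\leq G(X).
\]
Letting $l\to\infty$ we obtain $\overline F(X)\leq\int F(X+Y)\dd\nu\leq G(X)$.
\end{proof}

\subsection{Extended real-valued integrands}
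As in \cite{P}, write $V_j\to_{\ba\text{-}p}V$ if $V_j\wto V$ in $\LL^p(\Omega;\RRnm)$ and $V_j-V=\ga u_j+v_j$, where $u_j\in\W(\Omega)$ and $v_j\to0$ in $\LL^p$. The following is \cite[Theorem 6.13]{P}. The truncations $F_k$ and the final modification on a small set are taken from the proof given there, which builds on \cite{K15}.

\begin{theorem}\label{thmExtended}
Let $1<p<\infty$, and let $F\colon\RRnm\to(-\infty,\infty]$ be continuous with $F\geq c|\cdot|^p-C$ for some $c,C>0$. Then for every $V\in\LL^p(\Omega;\RRnm)$
\[
\inf_{V_j\to_{\ba\text{-}p}V}\Big\{\liminf_{j\to\infty}\int_\Omega F(V_j)\dd x\Big\}=\int_\Omega\overline F(V)\dd x,
\]
and the right-hand side is sequentially lower semicontinuous for this convergence.
\end{theorem}
\begin{proof}
After adding a constant to $F$ and decreasing $c$, we are in the setting of Proposition \ref{propClosed}.

Let $V_j\to_{\ba\text{-}p}V$, and pass to a subsequence along which $\int_\Omega\overline F(V_j)\dd x$ tends to its lower limit. Fix $l$. On each $B\in\BB_l$, (P) gives $\ga u_j=\ga w_j$ with $w_j$ bounded in $\W(B)$. Along a further subsequence $w_j\wto w$, where $\ga w=0$; subtracting $w$, we may assume $w_j\wto0$. We discard $v_j$ by \eqref{eqHolder} and apply Proposition \ref{propLSC} on each box:
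\[
\lim_{j\to\infty}\int_\Omega\overline F(V_j)\dd x\geq\liminf_{j\to\infty}\int_{\Omega_l}\QQ F_k(V+\ga u_j)\dd x\geq\int_{\Omega_l}\QQ F_k(V)\dd x .
\]
Letting $l\to\infty$ and then $k\to\infty$ proves lower semicontinuity. Since $F\geq\overline F$, it also proves the inequality ``$\geq$''.

For the converse assume $\int_\Omega\overline F(V)\dd x<\infty$. Then $F(X_0)<\infty$ for some $X_0$. Lemma \ref{lemRecovery} provides $\psi_k\in\Cc(\Omega)$ with $|\psi_k|\leq1/k$ such that $U_k:=V+\ga\psi_k$ satisfies
\[
\int_\Omega F_k(U_k)\dd x\leq\int_\Omega\overline F(V)\dd x+1/k .
\]
Thus $U_k$ is bounded in $\LL^p$, and so $U_k\wto V$. On $D_k:=\{F(U_k)>F_k(U_k)\}$ the same estimate gives $\int_{D_k}(1+|U_k|^p)\dd x\leq C/k$. Let $V_k$ equal $X_0$ on $D_k$ and $U_k$ elsewhere. Then $\|V_k-U_k\|_p\to0$, so $V_k\to_{\ba\text{-}p}V$, and
\[
\int_\Omega F(V_k)\dd x\leq\int_\Omega F_k(U_k)\dd x+|D_k|F(X_0)\leq\int_\Omega\overline F(V)\dd x+o(1).\qedhere
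\]
\end{proof}

\section{Coercivity}
We finish with \cite[Theorem 4.3]{P}, whose prototype for gradients is due to Chen and Kristensen \cite{CK}. The last step below is theirs. The first two steps replace their study of an auxiliary convex function.

\begin{theorem}\label{thmCoercive}
Let $F\colon\RRnm\to\RR$ be continuous with $p$-growth, and let $1\leq q\leq p$. Fix $g\in\W(\RR^N)$, and consider $\II_F$ on $\W_g(\Omega):=g+\W_0(\Omega)$. The following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $\II_F(u)\geq c\|\ga u\|_q^q-C$ for some $c,C>0$ and all $u\in\W_g(\Omega)$;
\item $\II_F(u_j)\to\infty$ whenever $u_j\in\W_g(\Omega)$ and $\|\ga u_j\|_q\to\infty$;
\item every minimising sequence in $\W_g(\Omega)$ is bounded in $\Wq(\Omega)$;
\item for some $c>0$, the function $F-c|\cdot|^q$ is $\ba$-quasiconvex at some point $X_0$.
\end{enumerate}
Since d) does not involve $(\Omega,g)$, each of a)--c) holds for all such pairs as soon as it holds for one.
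\end{theorem}
\begin{proof}
Assume d), and put $G:=F-c|\cdot|^q$. Take a box $B\Supset\Omega$ and $\rho\in\Cc(B;\RR)$ equal to $1$ on $\Omega$. For $u\in\W_g(\Omega)$, extend $u-g$ by zero and test \eqref{eqQC} at $X_0$ with $\psi:=\rho(g-P_{X_0})+(u-g)\in\W_0(B)$. The field $X_0+\ga\psi$ equals $\ga u$ in $\Omega$ and does not depend on $u$ outside $\Omega$. Hence $\II_G(u)\geq-C$, which is a).

Clearly a) implies b). Under b), a minimising sequence has $\ga u_j$ bounded in $\LL^q$. For $w=u_j-g$, integration along $x_1$ gives $\|w\|_q\leq C\|\partial_1^{a_1}w\|_q$, and Lemma \ref{lemInterp} bounds the remaining derivatives. This proves c).

Now assume c), and normalise $F(0)=0$. There are $\lambda>\inf_{\W_g(\Omega)}\II_F$ and $M>0$ such that, on $\W_g(\Omega)$,
\begin{equation}\label{eqSublevel}
\II_F(u)<\lambda\quad\Longrightarrow\quad\|\ga u\|_q^q<M .
\end{equation}
Indeed, otherwise we could select an unbounded minimising sequence.

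\emph{Step 1: some $u\in\W_g(\Omega)$ with $\II_F(u)<\lambda$ has $\ga u=0$ on a box $B\subset\Omega$.}
Start from any $u$ with $\II_F(u)<\lambda$. By local mollification and norm continuity of $\II_F$, we may assume that $u$ is smooth near some point of $\Omega$, say $0$. Near that point, Taylor's formula of order $\kappa$ gives $u=P+\sum_\beta x^\beta h_\beta$. Here the polynomial $P$ contains only monomials with $[\beta]<1$, the sum is finite and contains only terms with $[\beta]\geq1$, and the $h_\beta$ are smooth. Thus $\ga P=0$, and
\[
v_r(y):=r^{-1}(u-P)(r\odot y)=\sum_\beta r^{[\beta]-1}y^\beta h_\beta(r\odot y)
\]
stays bounded in $C^\kappa(\overline Q)$ as $r\to0$. Fix $\eta\in\Cc(Q;\RR)$ equal to $1$ on $Q_{1/2}(0)$. The map $u_r:=u-(\eta v_r)_{Q_r(0)}$ equals $P$ on $Q_{r/2}(0)$ and equals $u$ off $Q_r(0)$. On $Q_r(0)$ its $\ba$-gradient is bounded independently of $r$. Hence $\II_F(u_r)<\lambda$ for small $r$, as required.

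\emph{Step 2: a lower bound on $\Cc(Q)$.}
Let $u$ and $B$ be as in Step 1, and put $\delta:=\lambda-\II_F(u)>0$. Applying \eqref{eqSublevel} to $u+\psi$, we see that for $\psi\in\Cc(B)$
\begin{equation}\label{eqGap}
\int_B|\ga\psi|^q\dd x\geq M\quad\Longrightarrow\quad\int_BF(\ga\psi)\dd x\geq\delta .
\end{equation}
For $\phi\in\Cc(Q)$ write $E:=\fint_QF(\ga\phi)\dd x$ and $T:=\fint_Q|\ga\phi|^q\dd x$. If $T\geq M/|B|$, take $\psi=\phi_{B'}$ for a box $B'\subset B$ of volume $M/T$. Then \eqref{eqGap} gives $E\geq\delta T/M$. To cover smaller $T$, fix disjoint boxes $B_1,B_2\subset B$ and $\psi_0\in\Cc(B_2)$ with $\|\ga\psi_0\|_q^q\geq M$. Then \eqref{eqGap} with $\psi=\phi_{B_1}+\psi_0$ gives $E\geq-C$, with $C$ independent of $\phi$. Put $c:=\delta/(2M)$ and $G:=F-c|\cdot|^q$. The two bounds together yield
\[
\fint_QG(\ga\phi)\dd x\geq c\fint_Q|\ga\phi|^q\dd x-C\quad\text{for all }\phi\in\Cc(Q).
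\]

\emph{Step 3: a point of contact.}
By Step 2, $\QQ G(0)$ is finite, and a minimising sequence $\phi_j$ for it satisfies $\fint_Q|\ga\phi_j|^q\dd x\leq L$ for some $L>0$. The function $H:=G-\QQ G$ is lower semicontinuous, with values in $[0,\infty]$. By Corollary \ref{corEnvelope},
\[
\fint_QH(\ga\phi_j)\dd x\leq\fint_QG(\ga\phi_j)\dd x-\QQ G(0)\to0 .
\]
On at least half of $Q$ we have $|\ga\phi_j|^q\leq2L$. So there are points $X_j$ with $|X_j|^q\leq2L$ and $H(X_j)\to0$. Any cluster point $X_0$ satisfies $H(X_0)=0$, which is d).
\end{proof}

\end{document}
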